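\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\oQ}{\overline{\mathbb Q}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\tg}{\widetilde g}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\medskip}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof.} }

\begin{document}
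\title[Relative Chow-K\"unneth decomposition]
{Relative Chow-K\"unneth decomposition\\ for isolated singularities\\ and Murre's conjecture over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the relative Chow-K\"unneth decomposition in the strong sense for morphisms to a curve with isolated singularities. For families of hypersurfaces we prove that its existence is equivalent to its cohomological version. It implies the finite dimensionality of the motives of all smooth hypersurfaces, and a Chow-K\"unneth decomposition for every smooth projective variety over a finite field. We also deduce the strong decomposition from the weak one and the standard conjecture of Lefschetz type.
\end{abstract}
\maketitle

\centerline{\bf Introduction}

\bigskip\noindent
Let $f:X\to S$ be a surjective morphism of connected smooth complex projective varieties, where $\dim S=1$ and $n=\dim X\ge2$. Assume that $f$ has isolated singularities, and let $\cP^j$ be the perverse cohomology sheaves of $\bR f_*\bQ[n]$. They are shifted local systems for $j\ne0$, and by [7]
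$$\cP^0=\cP^0_S\oplus\textstyle\bigoplus_s\cP^0_s,$$
where $\cP^0_S$ is an intersection complex on $S$ and $\cP^0_s$ is supported at $s\in S$. The ring of relative correspondences $\Cor_S(X)=\CH_n(X\times_SX)_{\bQ}$ acts on the $\cP^j$, see [9].

A relative Chow-K\"unneth decomposition {\it in the weak sense} is a decomposition $\Delta_X=\sum\pi_j$ into orthogonal idempotents of $\Cor_S(X)$ which induce the projectors of $\bigoplus_i\cP^i$ onto the $\cP^j$. A decomposition {\it in the strong sense} splits $\pi_0$ further into orthogonal idempotents $\pi_{0,S}$, $\pi_{0,s}$ which induce the projectors onto $\cP^0_S$, $\cP^0_s$. M.~Saito ([26], Theorem~2) constructed a weak decomposition when the cohomology of the generic fiber has level $\le1$ below the middle degree. He left the strong decomposition open for $n>2$.

We show that this question controls two of the main conjectures on Chow motives, already for families of hypersurfaces.

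\para{Theorem~1.} {\it The following two assertions are equivalent.

{\rm(a)} Every $f$ as above whose generic fiber is a hypersurface in $\bP^n$ has a relative Chow-K\"unneth decomposition in the strong sense.

{\rm(b)} For every such $f$ and every $s\in S$, the projector of $\cP^0$ onto $\cP^0_s$ is induced by an element of $\Cor_S(X)$.

\noindent They imply the following.

{\rm(i)} The Chow motive of every smooth projective hypersurface over any field is finite dimensional in the sense of Kimura and O'Sullivan.

{\rm(ii)} For every smooth projective variety over a finite field, the Frobenius correspondence is algebraic over $\bQ$ modulo rational equivalence. The variety has a Chow-K\"unneth decomposition, as conjectured by Murre {\rm[24]}, whose projectors are polynomials in Frobenius.}

\medskip
Assertion (b) concerns only cohomology classes. This leads to a conditional answer to Saito's question in every dimension.

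\para{Theorem~2.} {\it Assume the standard conjecture of Lefschetz type for all complex smooth projective varieties. Then {\rm(a)} and {\rm(b)} hold. Moreover, for any $f$ with isolated singularities, every weak decomposition can be refined to a strong one in which $\pi_{0,s}$ is supported on $X_s\times X_s$.}

\para{Corollary.} {\it The standard conjecture of Lefschetz type over $\bC$ implies {\rm(i)} and {\rm(ii)}, and it implies that the relative decomposition of {\rm[26]}, Theorem~{\rm2} exists in the strong sense over $\bC$.}

\medskip
These results are implications between conjectures. We do not prove (a), (i) or (ii) unconditionally.

Corti and Hanamura [9] obtained the motivic decomposition of an arbitrary projective morphism from the standard conjectures together with Murre's conjectures. Theorem~2 assumes nothing about rational equivalence. Unconditional decompositions were constructed for semismall maps [10], modular varieties [15], conic bundles [25] and morphisms of threefolds [23]. Modulo homological equivalence, (ii) is the theorem of Katz and Messing [19].

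The main step is the construction of a hypersurface with two singular points $p,p'$ which are linked by the projector onto $\cP^0_s$. The singularity at $p$ is of Fermat type. The vanishing cohomology at $p'$ contains the top exterior power of the cohomology of a generic Kummer motive $V$. Thus (b) gives an algebraic trivialization of $\det V$, and hence a Hodge star operator on the exterior powers of $V$. We then degenerate $V$ to a sum $V_0\oplus V'$ whose terms have different monodromy, and the star operator forces $V_0$ to be finite dimensional.

Several ideas are borrowed. The computation of the determinant is modelled on the product formula of Deligne and Laumon [22], and (2.5) uses the inductive structure of Shioda and Katsura [27]. Lemma~(3.1) is an instance of Voisin's spreading argument [28]. The use of motivic nearby cycles to attack finite dimensionality was proposed by Ayoub [5], whose approach depends on their conjectural conservativity.

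Section~1 collects facts on motives and vanishing cycles. Section~2 deduces the algebraicity of the determinant from (b), and Section~3 the finite dimensionality of Kummer motives. Assertions (i) and (ii) are proved in Section~4. The relative projectors are constructed in Section~5.

\sect{1. Kummer motives and vanishing cycles}

\para{1.1.~Motives.}
In Sections~1--3 all fields contain $\oQ$, and motives and Chow groups have coefficients in $\oQ$. Let $\DM(T)$ be the category of constructible \'etale motives on $T$, with its six operations ([4], [6]). For a variety $p:T\to\operatorname{Spec}k$, put $h(T)=p_*\one$ and $h_c(T)=p_!\one$. If $T,T'$ are smooth, then
$$\Hom(h_c(T),h(T')(i)[2i])=\CH^{\dim T+i}(T\times T').\leqno(1.1.1)$$
An object of $\DM(k)$ is {\it pure of weight} $w$ if it is a direct factor of a finite sum of objects $h(T)(i)[2i+w]$ with $T$ smooth and projective. The pure objects of weight $0$ are the Chow motives.

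For $T$ over $k[t]_{(t)}$ we use Ayoub's nearby cycle functor $\Psi$ from the generic fiber to the special fiber $T_0$ ([4], Ch.~3 and [6], \S10). It commutes with smooth pull-back, proper push-forward, external products and the $l$-adic realization. It is unchanged by extracting a root of $t$. In particular, $\Psi:\DM(k(t))\to\DM(k)$ is a symmetric monoidal functor, left inverse to base change.

\para{1.2.~Kummer motives.}
Let $\chi$ be a character of $\mu_N$, and $a$ a unit on $T$. We denote by $\cK_\chi(a)\in\DM(T)$ the $\chi$-part of the direct image of $\one$ from the cover $u^N=a$. It is invertible, and multiplicative in $a$ and $\chi$. If $a$ is only a rational function, we extend $\cK_\chi(a)$ by zero. Since $\mu_N$ acts trivially on $h_c(\bG_m)$, the motive $\cK_\chi(x)$ on $\bG_m$ has zero direct image with compact support if $\chi\ne1$. If $T$ is smooth over $k[t]_{(t)}$ and $a$ is a unit, then by (1.1)
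$$\Psi\cK_\chi(at^i)=\cK_\chi(a|_{T_0}).\leqno(1.2.1)$$

\para{1.3.~Lemma.} {\it Let $N$ be prime and $\chi\ne1$. Let $a$ be a rational function on a smooth $k$-variety $T$.

{\rm(i)} Assume that the divisor of $a$ has normal crossings and multiplicities prime to $N$. Let $j$ be the inclusion of its complement. Then $j_!\cK_\chi(a)=j_*\cK_\chi(a)$.

{\rm(ii)} Let $t$ be a function on $T$, and $x\in T_0$. Assume that, \'etale locally at $x$ and up to constants, $t$ and $a$ are Laurent monomials in coordinates vanishing at $x$. Assume that a diagonal action of $\bG_m$ on these coordinates fixes $t$ and multiplies $a$ by a character of degree prime to $N$. Then $\Psi\cK_\chi(a)$ vanishes at $x$.}

\pf
In both cases we may replace $T$ with an affine space on which $\bG_m$ acts, fixing the point in question and multiplying $a$ by a character of degree prime to $N$. Let $M$ be $j_*\cK_\chi(a)$ or $\Psi\cK_\chi(a)$. By smooth base change, its pull-back under the action is $\cK_\eta\boxtimes M$ with $\eta\ne1$. On the fixed locus $Z$ we get $\one\boxtimes M|_Z\simeq\cK_\eta\boxtimes M|_Z$. The direct image with compact support to $Z$ contains $M|_Z[-1]$ as a direct factor on the left, and vanishes on the right.

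\para{1.4.~Definition.}
Let $m\ge2$. A polynomial $g\in k[x_1,\dots,x_m]$ of degree $d\ge2$ is {\it regular} if the closure of $\{g=0\}$ in $\bP^m$ is smooth and transversal to the hyperplane at infinity. For a prime $N>d$ and a character $\chi\ne1$ of $\mu_N$, set
$$Y=\{u^N=g(x),\ u\ne0\},\qquad V_\chi(g)=h_c(Y)^\chi[m].$$
By (1.3), $h_c(Y)^\chi\to h(Y)^\chi$ is an isomorphism. It factors through the motive of a smooth compactification. So $V_\chi(g)$ is pure of weight $m$, and its dual is $V_{\chi^{-1}}(g)(m)$. Since $Y$ is affine, the realization is concentrated in degree $0$. Its rank is $(d-1)^m$ by a computation of Euler characteristics.

\para{1.5.~The Cayley-Hamilton relation.}
Let $u$ be an endomorphism in a rigid $\bQ$-linear tensor category with $\bigwedge^ku=0$ or $\operatorname{Sym}^ku=0$. Taking the partial trace over $k-1$ factors gives
$$u^k+c_1u^{k-1}+\dots+c_{k-1}u=0,$$
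where the $c_i$ are polynomials without constant term in the traces of the positive powers of $u$, see [1], [20]. So $u$ is algebraic over $\End(\one)$, and it is nilpotent if these traces vanish.

\para{1.6.~Vanishing cohomology.}
For an isolated critical point $p$ of a function $F$, let $M_p(F)$ be the reduced complex cohomology of the Milnor fiber. Put $M(F)=\bigoplus_pM_p(F)$. We use the following standard facts ([2], [8]), which hold equivariantly for finite groups of linear symmetries.

\medskip
(i) If $F$ and $F'$ have separate variables, then $M(F+F')=M(F)\otimes M(F')$, compatibly with critical points and monodromy. For a sum of copies of one function in $\nu$ variables, the symmetric group acts by permuting the tensor factors, multiplied by $\sgn^\nu$.

\medskip
(ii) Let $F$ be a polynomial on $\bC^\nu$ whose top degree form has an isolated singularity. Then the isomorphism class of the representation $M(F)$ depends only on this form. The vanishing cycles of $\bR F_!\bC[\nu]$ at $c$ are $\bigoplus_{F(p)=c}M_p(F)$. Modulo constant sheaves, $\bR F_!\bC$ is the direct image from the family of projective closures of the fibers, whose total space is smooth.

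\medskip
(iii) Suppose that the leading form $F_0$ of a germ $F$, for some positive weights of local coordinates, has an isolated singularity. Rescaling the coordinates gives a deformation of $F$ to $F_0$ in which the links and the Milnor fibrations are locally trivial. So $M_0(F)\simeq M_0(F_0)$. Moreover, the local homology of $\{F=0\}$ at $0$ is identified with $H^{\rm BM}_*(\{F_0=0\})$, and the local class of an algebraic cycle corresponds to the class of its limit cycle.

\sect{2. Algebraicity of the determinant}

\para{2.1.~Proposition.} {\it Assume {\rm(b)}. Let $g$ be the generic polynomial of degree $e\ge2$ in $m\ge2$ variables, and $K$ the field generated over $\oQ$ by its coefficients. Let $N>e$ be prime, $\chi\ne1$, $V=V_\chi(g)$ and $b=(e-1)^m$. Then there are a pure motive $L_0$ of weight $mb$ over $\oQ$, a Kummer motive $\cK$ over $K$, and morphisms
$$L_0\otimes\cK\overset{\alpha}{\longrightarrow}\textstyle\bigwedge^bV\overset{\beta}{\longrightarrow}L_0\otimes\cK$$
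such that $\alpha\beta$ is the identity on the realization of $\bigwedge^bV$.}

\medskip
The proof occupies this section. We fix an embedding $K\subset\bC$. If a finite group acts on an object $A$, then $A^\theta$ is the part on which it acts by the character $\theta$.

\para{2.2.~Construction of the morphism.}
Put $\delta=Ne$ and $D=3\delta$. Let $g^h$ be the homogenization of $g$, and set
$$\tg(w)=g^h(w_0^N,\dots,w_m^N),\qquad U=\{\tg=1\}.$$
The form $\tg$ has degree $\delta$, and has an isolated singularity because $g$ is generic. It is invariant under the group of diagonal matrices
$$\Gamma=\{(a_0,\dots,a_m):a_0^\delta=1,\ a_i^N=a_0^N\}.$$
The functions $x_i=(w_i/w_0)^N$ and $u=w_0^{-e}$ identify $Y$ with the quotient of $U\cap\{w_0\ne0\}$ by the kernel of $a_0^{-e}:\Gamma\to\mu_N$. Let $\theta$ be the pull-back of $\chi$ to $\Gamma$. It is nontrivial on the scalars $\mu_\delta\subset\Gamma$. It is also nontrivial on $\mu_N\times1\times\dots\times1$, which fixes $\{w_0=0\}$ pointwise. Hence
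$$M(\tg)^\theta=H^*(U)^\theta=H^*(Y)^\chi.\leqno(2.2.1)$$
This space lies in degree $m$ and has dimension $b$.

For $y\in\bC$, put $\phi_y=\sum_jw_j^D+y\tg(w)$. By (1.6)(ii), $\mu:=\dim M(\phi_y)^\theta$ is independent of $y$. Take $\mu$ blocks of variables $w^{(i)}\in\bC^{m+1}$ and two further variables $v_1,v_2$, and set
$$F_y=\textstyle\sum_{i=1}^\mu\phi_y(w^{(i)})+v_1^D+v_2^D,\qquad\cG=(\Gamma\wr\fS_\mu)\times\mu_D^2.$$
Let $\Theta$ be the character of $\cG$ which is $\theta$ on each copy of $\Gamma$, is $\sgn^m$ on $\fS_\mu$, and is $(\eta_1,\eta_2)$ on $\mu_D^2$, where $\eta_i\ne1$. By (1.6)(i),
$$M(F_y)^\Theta=\textstyle\bigwedge^\mu\bigl(M(\phi_y)^\theta\bigr)\otimes M(v_1^D)^{\eta_1}\otimes M(v_2^D)^{\eta_2}.\leqno(2.2.2)$$
This is a line. Every $D$-th root of unity is a product of two nontrivial ones, so we can choose $\eta_1,\eta_2$ such that the monodromy of $M(F_0)^\Theta$ is trivial.

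The line (2.2.2) comes from a single $\cG$-orbit of critical points. The corresponding critical value is $0$. Indeed, multiplication of all the variables by $e^{\pi i/\delta}$ commutes with $\cG$ and changes $F_y$ to $-F_y$.

Now regard $y$ as a variable, add a variable $z$, and define a polynomial on $\bC^n$, $n=\mu(m+1)+4$, by
$$G=F_y(w,v)+P(y,z),\qquad P=z(y^{D-1}-y+z^{D-1}).$$
Its top degree form has an isolated singularity. The curve $P=0$ is the union of a line and a smooth curve which meet transversally at $D-1$ points. Among these points are $(0,0)$ and $(1,0)$.

Let $c$ be a regular value of $G$, and let $G^h$ be the homogenization of $G$ with a variable $\zeta$. The equation $G^h=(\tau^D+c)\zeta^D$ defines a family of hypersurfaces over the $\tau$-line with smooth total space. After the substitution $\zeta'=\tau\zeta$ it extends to $\tau=\infty$ with a smooth fiber. We get a $\cG$-invariant morphism
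$$f:X\to S=\bP^1$$
to which (b) applies. Let $s$ be a point with $\tau^D+c=0$. Then $\tau^D+c$ is a local coordinate at $s$, and the vanishing cycles of $\cP^0$ at $s$ are $\bigoplus_{G(p)=0}M_p(G)$. Let $\Pi$ be the endomorphism of this space induced by the projector onto $\cP^0_s$. It commutes with $\cG$.

\para{2.3.~Lemma.} {\it For $i=0,1$, let $M_i$ be the $\Theta$-part of the sum of the $M_p(G)$ with $G(p)=0$ and $(y,z)(p)=(i,0)$. Then the $M_i$ are lines, and the component $M_0\to M_1$ of $\Pi$ is nonzero.}

\pf
Consider $\rho(w,v,y)=(F_y(w,v),y)$, with values in the plane with coordinates $(a,y)$. Put $Q=(\bR\rho_!\bC)^\Theta$. The fiberwise projective closure of $\rho$ is smooth along the boundary, and the boundary is smooth over the plane. So the singular support of $Q$ is contained in the union of the zero section and the covectors killed by $\rho^*$ at some point. No nonzero multiple of $dy$ is among them.

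Consequently, a component of the singular support other than the zero section is the conormal variety of a curve on which $y$ is not constant. Such a curve contributes to the vanishing cycles of $Q$ on a general line $y=\text{const}$. By (2.2) the curve is $a=0$. Hence $Q$ is the pull-back of $Q_0=(\bR F_{0!}\bC)^\Theta$ from the $a$-line ([18], 5.4.5). With $\sigma=a+P(y,z)$ we obtain
$$(\bR G_!\bC)^\Theta=\bR\sigma_!(Q_0\boxtimes\bC).$$

The only vanishing cycles of $Q_0[n-2]$ form a line at $a=0$ with trivial monodromy. So $Q_0[n-2]$ is connected to the skyscraper sheaf $\bC_0$ by a chain of morphisms whose cones have constant cohomology sheaves. A constant sheaf on $\bC^3$ has no vanishing cycles for $\sigma$, and has a constant direct image. Therefore
$$(\bR G_!\bC[n])^\Theta\simeq\bR P_!\bC[2]\quad\text{modulo constant sheaves.}$$
This isomorphism is the direct image of a chain of morphisms on $\bC^3$. So the induced isomorphism of vanishing cycles respects their decomposition according to the points $(y,z)$. In the category of perverse sheaves modulo constant ones, both sides are semisimple by (1.6)(ii) and [7]. The isomorphism therefore preserves the projector onto the part supported at $0$.

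It remains to prove the assertion for $P$. The projective curve $E=\{P=0\}$ has two components, so the part supported at $0$ has rank one. Its image in $\bigoplus_pM_p(P)$ is the image of $H_2(E)$. The class of the line $z=0$ has a nonzero component at each node. By self-duality, the projection onto this part is also nonzero on each $M_p(P)$. Hence all entries of the projector are nonzero.

\para{2.4.~The two singular points.}
The only critical point of $F_0$ is the origin, so $M_0$ belongs to the origin $p\in\bC^n$. Let $p'=(q,1,0)$ be a point contributing to $M_1$. Then $q$ is a critical point of $F_1$. Put $A=\sum_i\tg(w^{(i)})$. The vanishing of $\partial G/\partial y$ at $p'$ gives $A(q)=0$.

We first describe the critical points $w\ne0$ of $\phi_1$. Write $\phi_1(w)=\phi'(w_0^N,\dots,w_m^N)$. The points in question lie over critical points of the restrictions of $\phi'$ to the coordinate strata. At any point other than the origin, the differential of $g^h$ takes arbitrary values when $g$ varies. Since $g$ is generic, generic smoothness and a dimension count show that these restricted critical points are nondegenerate, and that the derivatives of $\phi'$ in the normal coordinate directions are nonzero there. Give weight $1/2$ to the local coordinates along the stratum, and weight $1/N$ to the $w_j$ which vanish on it. Then the leading form of $\phi_1-\phi_1(w)$ is a sum of squares and $N$-th powers, after a linear change of coordinates.

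At $w=0$ we give the $w_j$ weight $1/\delta$, and the leading form of $\phi_1$ is $\tg$. Giving $v_1,v_2$ weight $1/D$, we have weights at $q$ for which $F_1$ has order $1$. At the origin we give all the variables of $F_0$ weight $1/D$.

For $i=0,1$, put $z'=A+z(y^{D-1}-y)/(y-i)$. Then $w,v,y,z'$ are local coordinates at $p$ or $p'$ respectively, and
$$G=F_i+(y-i)z'+z^D.$$
Give $y-i$ and $z'$ weight $1/2$. In both cases $A$ has order $\ge1/3$. The same then holds for $z$, and $z^D$ has order $>1$. So the leading form of $G$ is that of $F_i$ plus $(y-i)z'$.

By (1.6), $M_{p'}(G)\simeq M_q(F_1)$ as representations of the stabilizer of $q$. Hence $q$ lies in the orbit which carries the line (2.2.2). The origin contributes a summand of dimension $b$ to $M(\phi_1)^\theta$ by (2.2.1). Since (2.2.2) is the top exterior power, exactly $b$ blocks of $q$ are zero. We may assume that these are the first $b$ blocks. Then $\cG'=\Gamma\wr\fS_b$ fixes $p'$.

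Near $(p,p')$, the variety $W=X\times_SX$ is defined by $G(x)=G(x')$. By the above, its weighted tangent cone is
$$C=\{\textstyle\sum_{i=1}^b\tg(w^{(i)})+B(\xi)=0\},\qquad B=\sum_j\xi_j^{c_j},\leqno(2.4.1)$$
where the $c_j\ge2$ are integers. The group $\cG'$, acting on the second factor of $W$, fixes the $\xi_j$. Note that $B$ does not involve the coefficients of $g$.

\para{2.5.~Lemma.} {\it There are a $\bP^1$-bundle $T$ over a Fermat hypersurface, defined over $\oQ$, and an algebraic cycle on $Y^b\times T$ whose class has a nonzero component in $\bigwedge^b\bigl(H^m(Y)^\chi\bigr)\otimes H^*(T)$.}

\pf
By (b), $\Pi$ is induced by an $n$-cycle $\gamma$ on $W$. Let $X_p$, $X_{p'}$ be Milnor representatives of $f$ at $p$, $p'$. The restriction of the class of $\gamma$ to $X_p\times_SX_{p'}$ defines the composition
$$\bR(f|_{X_p})_!\bC\to\bR f_*\bC\overset{\gamma_*}{\longrightarrow}\bR f_*\bC\to\bR(f|_{X_{p'}})_*\bC.$$
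On vanishing cycles this is the component $M_p(G)\to M_{p'}(G)$ of $\Pi$. So this component is the image of the local class of $\gamma$ at $(p,p')$ under a $\cG'$-equivariant linear map. By (2.3), the $\Theta|_{\cG'}$-part of the local class is nonzero. By (1.6)(iii), the limit of $\gamma$ is a cycle on $C$ whose class has a nonzero $\Theta|_{\cG'}$-part
$$\omega\in H^{\rm BM}_{2n}(C).$$

Let $C_i\subset C$ be defined by $\tg(w^{(i)})=0$. On $C_i$, and on its intersections with the other $C_j$, the action of the scalars $\mu_\delta$ on the $i$-th block extends to an action of $\bC^*$. It is therefore trivial on homology. Since $\theta$ is nontrivial on $\mu_\delta$, the restriction of $\omega$ to the smooth variety $C^\circ=C\setminus\bigcup C_i$ is nonzero.

Put $Z=\{\sum_{i=1}^br_i^\delta+B(\xi)=0\}$, and let $Z^\circ$ be the open subset where all $r_i\ne0$. The map
$$U^b\times Z^\circ\to C^\circ,\qquad((u_i),(r,\xi))\mapsto((r_iu_i),\xi)$$
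is a $\mu_\delta^b$-torsor. So $\omega$ pulls back to a nonzero element of $(H^m(U)^\theta)^{\otimes b}\otimes H$. Here $H$ is the part of $H^*(Z^\circ)$ on which each factor $\mu_\delta$ acts by the same nontrivial character.

The argument just given identifies $H$ with the corresponding part of $H_*^{\rm BM}(Z)$. By the Wang sequence and (1.6)(i), $\fS_b$ acts on $H$ by $\sgn$. On $H^m(U)^{\otimes b}$ it acts by permutations multiplied by $\sgn^m$. Since it acts on $\omega$ by $\sgn^m$, the pull-back of $\omega$ lies in $\bigwedge^b(H^m(U)^\theta)\otimes H$.

Replacing the coordinates with suitable powers, we get a finite surjection onto $Z$ from the affine cone over a Fermat hypersurface. The inverse image of $Z^\circ$ is smooth, and is open in a $\bP^1$-bundle $T$ over that hypersurface. The pull-back to it is injective on cohomology. We pull back the cycle, pass from $U$ to $Y$ by (2.2.1), and take the closure in $Y^b\times T$.

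\para{2.6.~End of the proof of (2.1).}
The cycle in (2.5) can be specialized, with the same class, to a finite Galois extension $K'$ of $K$. By (1.1.1) it gives a morphism $L_0\to\bigwedge^bV$ over $K'$ which is surjective on realizations, where $L_0=h(T)(i)[2i+mb]$ for some $i$. So the Galois group of $K$ acts on the realization of $\bigwedge^bV$ by a character of finite order. Let $\cK$ be the corresponding Artin motive. It is a Kummer motive, since $K$ contains all roots of unity. Averaging the morphism with this character, we get
$$\alpha:L_0\otimes\cK\to\textstyle\bigwedge^bV$$
over $K$, still surjective on realizations.

Apply the same construction to $\chi^{-1}$ and take the dual. This gives $\beta':\bigwedge^bV\to L_0'\otimes\cK$, injective on realizations, where $L_0'$ has the same form as $L_0$. The standard conjecture of Lefschetz type holds for hypersurfaces, and is stable under products and projective bundles. So the homological motives generated by Fermat hypersurfaces form a semisimple category ([16], [21]). There is therefore a morphism $\gamma:L_0'\to L_0$ with $\beta'\alpha\gamma\beta'\alpha=\beta'\alpha$ on realizations. Then $\beta=\gamma\beta'$ has the required property.

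\sect{3. Finite dimensionality of Kummer motives}

\para{3.1.~Lemma.} {\it Let $V$ be as in {\rm(2.1)}, and $e\ge2k$. Then $\End(V^{\otimes k})$ is spanned by the permutations of the factors. In particular $\End(\bigwedge^kV)=\oQ$.}

\pf
By (1.1.1) and (1.4), $\End(V^{\otimes k})$ is an eigenspace of $\CH_{km}(Y^{2k})$ for $\mu_N^{2k}$. The character is $\chi^{\pm1}$ on each factor, with opposite signs on the first $k$ and the last $k$ factors. Let $\bA^R$ be the space of polynomials of degree $\le e$. Then $Y^{2k}$ is the generic fiber over $\bA^R$ of
$$\mathcal Y=\{(g,(x_i,u_i)_{i\le2k}):u_i^N=g(x_i)\ne0\}.$$
It is enough to find generators of the eigenspace in $\CH_{R+km}(\mathcal Y)$.

Stratify $\mathcal Y$ by the partition of $\{1,\dots,2k\}$ defined by the equalities among the $x_i$. Polynomials of degree $\le e$ take independent values at $2k$ distinct points. So a stratum with $r$ blocks has dimension $R+rm$, and is an affine bundle over the space of the $(x_i,u_i)$ with $u_i^N=u_j^N$ in each block. On this space, the diagonal action of $\mu_N$ on a block extends to $\bG_m$. It is hence trivial on the Chow groups of the stratum.

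Since $N>k$, the stratum contributes only if each block contains as many indices $\le k$ as indices $>k$. Then $r\le k$. For dimension reasons only $r=k$ contributes, and the contribution is spanned by the irreducible components of the stratum. On the generic fiber these are the graphs of elements of $\mu_N\wr\fS_k$.

\para{3.2.~Degeneration.}
Let $g_0$ be a regular polynomial of degree $d<e$ over a field $k_0$. Let $c_j$ be generic forms of degree $j$ for $0\le j\le e$, and let $k_1$ be the field generated by their coefficients over $k_0$. Let $\lambda,t$ be variables, and put
$$u=\lambda t,\qquad g_u=g_0+u\textstyle\sum_{j\le d}c_j+\sum_{j>d}u^{j-d}c_j.$$
The coefficients of $g_u$ are algebraically independent over $\oQ$. So they define an embedding $K\subset k_1(u)\subset k_1(\lambda)(t)$. Taking nearby cycles with respect to $t$, we get a tensor functor
$$\Psi:\DM(K)\to\DM(k_1(\lambda)).$$

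\para{3.3.~Lemma.} {\it Let $V_0=V_\chi(g_0)$. There is a pure motive $V'$ of weight $m$ over $k_1$ such that}
$$\Psi V=V_0\oplus\bigl(V'\otimes\cK_\chi(\lambda)^{-d}\bigr).$$

\pf
Blow up $\bP^m\times\bA^1$ along the hyperplane at infinity of the fiber $t=0$. The special fiber has two components. One is $P_0=\bP^m$, with affine coordinates $x$. The other, $P_1$, is the blow-up at the origin of the projective space with affine coordinates $x'=ux$. The function $g_u$ restricts to $g_0$ on $P_0$. The function $u^dg_u$ restricts on $P_1$ to
$$g'=g_{0,d}(x')+c_{d+1}(x')+\dots+c_e(x'),$$
where $g_{0,d}$ is the top degree form of $g_0$. By the smoothness of $\{g_{0,d}=0\}$ and Bertini's theorem, the divisor of $g'$ on $P_1$ has normal crossings. Its multiplicities are $1$, $d$ and $-e$. Let $V'$ be the direct image with compact support of $\cK_\chi(g')[m]$. It is pure of weight $m$, as in (1.4).

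Near the special fiber, the union of $P_0$, $P_1$, the closure of $\{g_u=0\}$ and the horizontal hyperplane at infinity has normal crossings. Along the last two divisors $g_u$ has order $1$ and $-e$. At their points (1.3)(ii) applies, with $\bG_m$ scaling a local equation of the divisor. At the remaining points of $P_0\cap P_1$ there are \'etale coordinates with $u=y_0y_1$ and $g_u=y_1^{-d}$. There (1.3)(ii) applies with the weights $(1,-1)$.

So $\Psi\cK_\chi(g_u)$ is the extension by zero from the two disjoint open subsets $\{g_0\ne0\}$ and $\{g'\ne0\}$ of the affine parts of $P_0$ and $P_1$. By (1.2.1), its restrictions are $\cK_\chi(g_0)$ and $\cK_\chi(\lambda^{-d}g')$. The assertion follows by proper push-forward.

\para{3.4.~Proposition.} {\it Assume {\rm(b)}. Let $g_0$ be a regular polynomial of degree $d$ in $m$ variables, and $k=(d-1)^m+1$. Then $\bigwedge^kV_\chi(g_0)=0$ for every sufficiently large prime $N$ and every $\chi\ne1$.}

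\pf
Take $e=2k$, $b=(e-1)^m$ and $N>\max(b,e)$. Then $e>d$ and $b\ge k$. Let $L=L_0\otimes\cK$ be as in (2.1), and put $W=(\bigwedge^{b-k}V)^\vee$. The wedge product and the contraction give the outer morphisms in
$$\textstyle\bigwedge^kV\to\bigwedge^bV\otimes W\overset{\beta}{\longrightarrow}L\otimes W\overset{\alpha}{\longrightarrow}\bigwedge^bV\otimes W\to\bigwedge^kV.$$
On realizations the composition is a nonzero scalar. By (3.1) it is a nonzero scalar in $\DM(K)$. So $\bigwedge^kV$ is a direct factor of $L\otimes W$. By (3.3),
$$\textstyle\bigwedge^kV_0\ \text{ is a direct factor of }\ \Psi L\otimes\Psi W.\leqno(3.4.1)$$

Say that a motive over $k_1(\lambda)$ has {\it type} $\eta$ if it is of the form $M\otimes\cK_\eta(\lambda)$ with $M$ pure over $k_1$. There are no nonzero morphisms between motives of the same weight and different types. Indeed, for a $k_1$-variety $T$ the map $\CH(T)\to\CH(T_{k_1(\lambda^{1/r})})$ is surjective, so $\mu_r$ acts trivially on the target.

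The rank of $V'$ is $b'=b-k+1$. Write $\cK=\cK_\eta(a)$. The leading term of $a\in k_1(u)$ is a monomial in $u=\lambda t$, so $\Psi L$ has a type by (1.2.1). This type is $\chi^{-db'}$, because the realization of $\Psi\alpha$ is a Galois equivariant surjection onto that of $\bigwedge^b\Psi V$. Hence $\Psi L\otimes\Psi W$ is the sum, over $0\le j\le b-k$, of the motives
$$\textstyle\Psi L\otimes\bigl(\bigwedge^{b-k-j}V_0\otimes\bigwedge^jV'\otimes\cK_\chi(\lambda)^{-dj}\bigr)^\vee.$$
These have weight $mk$ and type $\chi^{-d(b'-j)}$. Since $b-k=b'-1$, we have $0<b'-j<N$. So all these types are nontrivial, whereas $\bigwedge^kV_0$ has weight $mk$ and trivial type. By (3.4.1), $\bigwedge^kV_0$ vanishes over $k_1(\lambda)$. It then vanishes over $k_0$, since extension of the base field is injective on rational Chow groups.

\sect{4. Hypersurfaces and varieties over finite fields}

\medskip\noindent
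In this section we assume (b), and prove (i) and (ii) of Theorem~1.

\para{4.1.~Proof of (i).}
Let $Z=\{F=0\}\subset\bP^{m-1}$ be a smooth hypersurface of degree $d\ge2$ over a field containing $\oQ$. The polynomial $1+F$ is regular. By (3.4), the Chow motive $V_\chi(1+F)[-m]$ is finite dimensional for a suitable $\chi$.

Let $B$ be the blow-up of $\bA^m$ at the origin. By the blow-up formula, the direct image with compact support of $\cK_\chi(1+F)$ from $B$ is the sum of $V_\chi(1+F)[-m]$ and Tate motives. It contains the direct image from $B/\mu_d$ as a direct factor. Now $B/\mu_d$ is a line bundle over $\bP^{m-1}$, and $F$ is linear on its fibers. Over the complement of $Z$, the function $1+F$ is a fiber coordinate, so the direct image vanishes there by (1.2). Over $Z$ the motive $\cK_\chi(1+F)$ is constant. The direct factor is therefore $h(Z)(-1)[-2]$, and $h(Z)$ is finite dimensional.

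Let $r=\dim Z$, let $\ell$ be the hyperplane class, and put
$$\pi=\Delta_Z-d^{-1}\textstyle\sum_{i=0}^r\ell^i\times\ell^{r-i}.$$
The image of $\pi$ is finite dimensional, and has cohomology only in degree $r$. It is hence evenly or oddly finite dimensional [20]. So for some $k$,
$$\textstyle\sum_{\sigma\in\fS_k}\sgn(\sigma)^{r+1}\,\sigma\circ\pi^{\otimes k}=0.\leqno(4.1.1)$$
This relation has rational coefficients. It descends to the generic hypersurface over $\bQ$, and then specializes ([14], 20.3) to every smooth hypersurface over any field. This proves (i).

\para{4.2.~Proof of (ii).}
Every Chow motive over $\mathbb F_q$ has a Frobenius endomorphism $F$, and $F$ commutes with all morphisms. We show that it is algebraic over $\bQ$ on $h(T)$, for $T$ connected, smooth and projective, by induction on $r=\dim T$. The case $r=0$ is clear.

Let $r>0$. A dense affine open subset $U\subset T$ is open in a hypersurface of $\bA^{r+1}$. Lift its equation to the Witt vectors so that the projective closure of the generic fiber is smooth. On the affine part of that fiber $\ell$ vanishes, and (4.1.1) becomes a relation among the graphs of the permutations. Specializing it on the smooth locus of the family, we find that
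$$\epsilon=\textstyle\sum_{\sigma\in\fS_k}\sgn(\sigma)^{r+1}\,\sigma\in\End(h(T)^{\otimes k})$$
vanishes on $U^k\times U^k$.

Let $\iota:E\to T$ be a smooth projective alteration [11] of the divisor $T\setminus U$. By the localization sequence, $\epsilon$ is a sum of terms $\gamma\circ\iota^*$ and $\iota_*\circ\gamma$, where $\iota^*$ or $\iota_*$ acts on one of the $k$ factors. By induction, a nonconstant polynomial $R\in\bQ[t]$ annihilates $F$ on $h(E)$ and on $h(E)(-1)[-2]$. Put $A=R(F)\in\End(h(T))$. Then $\iota^*A=0$ and $A\iota_*=0$, so
$$\epsilon\circ(A^2)^{\otimes k}=A^{\otimes k}\circ\epsilon\circ A^{\otimes k}=0.$$
By (1.5), $A^2$ is algebraic over $\bQ$. Hence so is $F$.

Thus $\bQ[F]\subset\End(h(T))$ is an Artinian ring. Its image in cohomology contains the K\"unneth projectors ([13], [19]). They lift to orthogonal idempotents of $\bQ[F]$ with sum $\Delta_T$. This proves (ii).

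\sect{5. Construction of the punctual projectors}

\medskip\noindent
Let $f:X\to S$ be as in the Introduction, and put $\cM=f_*\one\in\DM(S)$. By [17], $\End(\cM)=\Cor_S(X)\otimes\oQ$. The image of $\CH_n(X_s\times X_s)_{\bQ}$ is a two-sided ideal $I_s$ of $\Cor_S(X)$, and $I_sI_{s'}=0$ for $s\ne s'$.

\para{5.1.~Proposition.} {\it Assume {\rm(b)}. Then every $u\in I_s$ is algebraic over $\bQ$. If $u$ acts nilpotently on $H^*(X)$, then $u$ is nilpotent.}

\pf
Let $i:\{s\}\to S$ be the inclusion, and $a$ a local coordinate at $s$. Let $N$ be a large prime, and $\chi\ne1$. Working on $S\times\bA^1$ near $s$, define
$$\Phi(M)=i^*\Psi\bigl(pr_1^*M\otimes\cK_\chi(a-t)\bigr)\qquad\text{for }M\in\DM(S).$$
By (1.2.1), $\Phi\circ i_*$ is the identity functor. Applying $\Phi$ to $i_*i^!\cM\to\cM\to i_*i^*\cM$, we get a factorization of the canonical morphism
$$\kappa:i^!\cM\overset{\kappa_1}{\longrightarrow}\Phi(\cM)\overset{\kappa_2}{\longrightarrow}i^*\cM.$$

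We claim that an exterior power of $\Phi(\cM)[n]$ vanishes. By proper base change, $\Phi(\cM)$ is the direct image of the motive $\Psi\cK_\chi(a\circ f-t)|_{X_s}$. By (1.3)(ii), this motive vanishes where $f$ is smooth. So $\Phi(\cM)$ is the sum of its stalks $\Phi_p$ at the singular points $p$ of $X_s$. Each $\Phi_p$ depends only on the \'etale germ of $a\circ f$ at $p$.

By finite determinacy [2] and Artin approximation [3], we may replace this germ with the germ at $0$ of a polynomial $g$ on $\bA^n$ with top degree form $\sum x_j^d$. Then $g-t$ is regular over $\bC(t)$. Put $M=\Psi\cK_\chi(g-t)$ on $\bA^n$. By (1.3)(ii), there are no nearby cycles at infinity. So the direct image with compact support of $M[n]$ is $\Psi V_\chi(g-t)$.

Let $j$ be the inclusion of $\{g\ne0\}$. Take $N$ larger than the multiplicities of $g$ on an embedded resolution. Then $j_!\cK_\chi(g)=j_*\cK_\chi(g)$ by (1.3)(i). The morphisms $j_!j^*M\to M\to j_*j^*M$ therefore split $M$ into $j_!\cK_\chi(g)$ and its restriction to $\{g=0\}$. The latter is supported on the finitely many singular points. Thus $\Phi_p[n]$ is a direct factor of $\Psi V_\chi(g-t)$. The claim follows from (3.4), since $\Psi$ is monoidal.

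An element $u\in I_s$ is a composition
$$\cM\to i_*i^*\cM\overset{v}{\longrightarrow}i_*i^!\cM\to\cM.$$
Put $u'=\kappa_1v\kappa_2\in\End(\Phi(\cM))$. For a polynomial $R$, the element $u^2R(u)$ is obtained by replacing $v$ with $v\kappa_2R(u')\kappa_1v$. By the claim and (1.5), $u'$ is algebraic over $\oQ$. So $u$ is algebraic over $\bQ$.

Finally, $\kappa$ also factors through $h(X)$. So for $k>0$ the traces of $(u')^k$, of $(v\kappa)^k$, and of $u^k$ on $h(X)$ are equal. If $u$ is nilpotent on $H^*(X)$, these traces vanish. Then $u'$ is nilpotent by (1.5), and so is $u$.

\para{5.2.~Proof of Theorem~1.}
Clearly (a) implies (b), and we deduced (i) and (ii) from (b) in Section~4. Assume (b), and let the generic fiber of $f$ be a hypersurface. By [26], Theorem~2, there is a weak decomposition $(\pi_j)$.

Let $u\in\Cor_S(X)$ act as zero on all the $\cP^j$. Then $u$ is nilpotent on $\bR f_*\bQ$, and hence on $H^*(X)$. Its restriction to the generic fiber is homologically trivial, and is therefore nilpotent by (i) and [20]. So a power $u^k$ is a finite sum $\sum u_s$ with $u_s\in I_s$. Since $u_s^{r+1}=u_su^{kr}$, each $u_s$ is nilpotent on $H^*(X)$. By (5.1) the $u_s$ are nilpotent, and so is $u$.

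The kernel of $\pi_0\Cor_S(X)\pi_0\to\End(\cP^0)$ is thus a nil ideal. By (b), the image contains the projectors onto the $\cP^0_s$. They lift to orthogonal idempotents $\pi_{0,s}$, and we put $\pi_{0,S}=\pi_0-\sum_s\pi_{0,s}$. This proves (a).

\para{5.3.~Proof of Theorem~2.}
Let $f$ be any morphism with isolated singularities, and consider
$$\kappa:H^n_{X_s}(X)\to H^n(X)\to H^n(X_s).$$
In the decomposition theorem, $\kappa$ vanishes on the summands with support $S$, and is the identity on the stalk of $\cP^0_s$.

Let $Z$ be the disjoint union of resolutions of the components of $X_s$, and $\iota:Z\to X$ the natural map. By the standard conjecture, homological motives are semisimple ([16], [21]). So there is $v\in\CH_n(Z\times Z)_{\bQ}$ with
$$(\iota^*\iota_*)\,v\,(\iota^*\iota_*)=\iota^*\iota_*\quad\text{in cohomology.}$$
By [12], 8.2.7--8, the maps $\iota_*$ and $H^n_{X_s}(X)\to H^n(X)$ have the same image. Likewise $\iota^*$ and $H^n(X)\to H^n(X_s)$ have the same kernel. Hence the map $v':H^n(X_s)\to H^n_{X_s}(X)$ induced by $v$ satisfies $\kappa v'\kappa=\kappa$.

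Let $u_s\in I_s$ be the direct image of $v$. Its action on $\bR f_*\bQ$ factors through a complex supported at $s$, so it is zero on $\cP^0_S$. It is the identity on $\cP^0_s$, because $\kappa v'\kappa=\kappa$. This proves (b), and hence (a).

Now let $(\pi_j)$ be a weak decomposition of $f$. By (5.1), the element $\pi_0u_s\pi_0\in I_s$ is algebraic over $\bQ$. For each $s$ with $\cP^0_s\ne0$, let $\pi_{0,s}$ be its spectral idempotent for the eigenvalue $1$. This is a polynomial without constant term in $\pi_0u_s\pi_0$. So it lies in $\pi_0I_s\pi_0$, and it induces the projector onto $\cP^0_s$. The $\pi_{0,s}$ are mutually orthogonal since $I_sI_{s'}=0$. Together with $\pi_{0,S}=\pi_0-\sum_s\pi_{0,s}$ and the $\pi_j$ for $j\ne0$, they form the required decomposition. This proves Theorem~2. The Corollary follows from Theorems~1 and~2.

\end{document}
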